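\documentclass{article}
\usepackage[a4paper, total={6in, 8in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\title{The optimal invariant little Grothendieck theorem for Sobolev spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{tw}{Theorem}
\newtheorem{df}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}
\maketitle

\begin{abstract}
For $d\ge2$ we show that the singular value sequences of the Hilbert space operators with an invariant factorization through $W^1_1(\T^d)$ are exactly those in $\ell_{2d+2}$. Without invariance no Schatten class suffices, already for $d=2$.
\end{abstract}

\section{Introduction}
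The little Grothendieck theorem identifies the operators between Hilbert spaces that factorize through $L_1$: they are the Hilbert--Schmidt operators (see \cite{Gro}, \cite{DJT}). Kislyakov \cite{Kis} showed that the Sobolev space $W^1_1(\T^d)$, $d\ge2$, behaves differently. Kazaniecki, Pakosz and Wojciechowski \cite{KPW} conjectured that a Hilbert space operator factorizing through $W^1_1$ must still lie in a Schatten class of finite exponent. They confirmed this for factorizations of the following kind.

\begin{df}
An invariant factorization of $T:L_2(\T^d)\to L_2(\T^d)$ through $W^1_1(\T^d)$ is a representation $T=B\circ A$ in which $A:L_2\to W^1_1$ and $B:W^1_1\to L_2$ are bounded and commute with translations.
\end{df}

For such $T$ they proved that the Schatten norm $\sigma_r(T)$ is finite when $r>2d+4$, and they left the optimal exponent open. Our first result determines it, endpoint included.

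\begin{tw}\label{main}
Let $d\ge2$. If $T=B\circ A$ is an invariant factorization through $W^1_1(\T^d)$, then
\[
\sigma_{2d+2}(T)\le C\|A\|\,\|B\|.
\]
Conversely, every non-negative non-increasing sequence in $\ell_{2d+2}$ is the sequence of singular values of an operator with such a factorization.
\end{tw}

It comes from a sharp theorem on Fourier multipliers. In \cite{KPW} part (a) was obtained for exponents larger than $q(d+2)$.

\begin{tw}\label{mult}
Let $d\ge2$, $1<p\le2$, $q=p/(p-1)$ and $r=2d+q$.
\begin{enumerate}
\item[(a)] If $T:W^1_1(\T^d)\to L_p(\T^d)$ is bounded and $\widehat{Tf}(n)=\lambda_n\widehat f(n)$, then
\[
\sum_{n\in\Z^d\setminus\{0\}}\left(\frac{|\lambda_n|}{|n|}\right)^{r}\le C\|T\|^r .
\]
\item[(b)] For every non-negative $s\in\ell_r$ there are such an operator $T$, with $\|T\|\le C\|s\|_r$, and distinct $n_i\in\Z^d\setminus\{0\}$ such that $|\lambda_{n_i}|\ge s_i|n_i|$ for all $i$.
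\end{enumerate}
\end{tw}

Let us deduce Theorem \ref{main}, taking $p=2$. If $A$ and $B$ have symbols $a_n$ and $b_n$, then the singular values of $T$ are the numbers $|a_nb_n|$. Testing on characters gives $|a_n|(1+|n|)\le\|A\|$ and $|b_0|\le\|B\|$, so (a) applied to $B$ yields the estimate. For the converse let $B$ be the operator from (b). Let $A$ have the symbol $s_i/\lambda_{n_i}$ at those $n_i$ for which $s_i>0$, and $0$ elsewhere. This symbol is at most $1/|n|$ in modulus, so $A$ maps $L_2$ into $W^1_2\subset W^1_1$. The singular values of $B\circ A$ are the $s_i$.

We turn to the unrestricted conjecture. Pham \cite{Pham} recently disproved it for $d\ge4$ by finding a complemented copy of $\ell_2$ in $W^1_1(\T^d)$. The same paper shows that the inclusions $\ell_2\to\ell_t$, $t>2$, factorize through $W^1_1(\T^3)$, which gives counterexamples for $d=3$. Its results on the plane point the other way: a Hilbert space operator factorizing through $W^1_1(\T^2)$ is compact, and $\ell_2\to\ell_t$ does not factorize for $2\le t\le2.01$. We show that the conjecture fails in this remaining case too.

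\begin{tw}\label{plane}
Let $d\ge2$. For $N\ge2$ the identity of $\ell_2^N$ can be written as $B\circ A$, where $A:\ell_2^N\to W^1_1(\T^d)$, $B:W^1_1(\T^d)\to\ell_2^N$ and
\[
\|A\|\,\|B\|\le C\sqrt{\log N}.
\]
Every compact operator between Hilbert spaces whose singular values satisfy $\sum_i s_i^2/i<\infty$ factorizes through $W^1_1(\T^d)$.
\end{tw}

The choice $s_i=1/\log(i+1)$ gives an operator outside every Schatten class of finite exponent.

\begin{rem}
We do not know whether the factor $\sqrt{\log N}$ is optimal for $d=2$, or whether the condition $\sum s_i^2/i<\infty$ is necessary there.
\end{rem}

\begin{rem}
The proof of Theorem \ref{mult}(a) follows the plan of \cite{KPW}, which treats single rings and their maxima separately and tests on Riesz products in narrow sectors. The gain comes from allowing a fixed lacunarity ratio and averaging over the axis of the sector. The other proofs go through martingales. The passage to independent variables is in the spirit of Meyer \cite{Mey} and Bourgain \cite{Bou}; for its use on $W^1_1$ see \cite{KW}. Summing the increments of a convex function along a martingale is Burkholder's method \cite{Bur}, applied to Sobolev-type spaces in \cite{ASW} and \cite{Pham}. For the optimality we apply it to a function of two independent copies of the martingale.
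\end{rem}

Throughout, $\T=\R/2\pi\Z$ carries the normalized measure, $|\cdot|$ is the Euclidean norm and $\|f\|_{1,1}=\|f\|_1+\|\nabla f\|_1$. Positive constants $c,C$ depend only on $d$ and $p$.

\section{Summability of the multiplier}
Let $T$ be as in Theorem \ref{mult}(a), with $\|T\|=1$. For $n\neq0$ and $k\ge0$ put
\[
\mu_n=\frac{|\lambda_n|}{|n|},\qquad R_k=\{n\in\Z^d:2^k\le|n|<2^{k+1}\},\qquad m_k=\max_{n\in R_k}\mu_n .
\]
We need two estimates, both proved in the next section. The first is Lemma 1 of \cite{KPW}.

\begin{lem}\label{ring}
For every $k$ we have $\sum_{n\in R_k}\mu_n^q\le C$.
\end{lem}

\begin{lem}\label{maxima}
We have $\sum_k m_k^{2d}\le C$.
\end{lem}

\paragraph{\textit{Proof of Theorem \ref{mult}(a).}} The two lemmas give
\[
\sum_{n\ne0}\mu_n^{2d+q}\le\sum_k m_k^{2d}\sum_{n\in R_k}\mu_n^q\le C.
\]

\section{Proofs of Lemmas \ref{ring} and \ref{maxima}}
\paragraph{\textit{Proof of Lemma \ref{ring}.}} Let $\Phi$ be the product of Fej\'er kernels with $\widehat\Phi(n)=\prod_{j=1}^d(1-2^{-k-2}|n^{(j)}|)_+$. Then $\widehat\Phi\ge2^{-d}$ on $R_k$, and $\|\Phi\|_{1,1}\le C2^k$ by Bernstein's inequality. The Hausdorff--Young inequality for $T\Phi$ gives $(\sum_{n\in R_k}|\lambda_n|^q)^{1/q}\le C2^k$, as required.

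\medskip
For Lemma \ref{maxima} we use the following test function.

\begin{lem}\label{test}
Let $\theta$ be a unit vector and let $n_1,\dots,n_N\in\Z^d\setminus\{0\}$ satisfy $|n_{k+1}|\ge8|n_k|$. Put $\alpha_k=\bigl|n_k/|n_k|-\theta\bigr|$ and assume $\sum\alpha_k\le1/2$. Then there is a trigonometric polynomial $f$ with $\|f\|_{1,1}\le C$ and $|n_k|\,|\widehat f(n_k)|\ge1/2$ for all $k$.
\end{lem}

\begin{proof}
Let $g_k=\cos\ip{n_k}{x}\prod_{j<k}(1+\cos\ip{n_j}{x})$. Then $\|g_k\|_1\le1$, and $1+\sum_k g_k$ is a Riesz product. Every $n$ in the spectrum of $g_k$ has the form $\pm n_k+\sum_{j<k}\epsilon_jn_j$ with $\epsilon_j\in\{0,\pm1\}$. Hence, for every unit vector $e\perp\theta$,
\[
|\ip n\theta|\ge\Bigl(\frac78-\frac17\Bigr)|n_k|\ge\frac{|n_k|}2,\qquad |\ip ne|\le b_k:=|n_k|\sum_{j\le k}8^{j-k}\alpha_j .
\]
Let $f_k$ be the polynomial with the same spectrum as $g_k$ and with $\partial_\theta f_k=g_k$.

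Let $\psi(t)=t$ for $|t|\le1$ and $\psi(t)=1/t$ otherwise. Since $\psi,\psi'\in L_2(\R)$, $\psi$ is the Fourier transform of an integrable function. So the multipliers $\psi(\ip nv)$, $v\in\R^d$, are uniformly bounded on $L_1(\T^d)$. The choices $v=2\theta/|n_k|$ and $v=e/b_k$ give the inequalities of Bohr and Bernstein,
\[
\|f_k\|_1\le C/|n_k|,\qquad\|\partial_ef_k\|_1\le Cb_k\|f_k\|_1
\]
(the second is trivial if $b_k=0$). Thus $f=\sum f_k$ satisfies $\|f\|_1\le C$, $\|\partial_\theta f\|_1\le2$ and $\|\partial_ef\|_1\le C\sum\alpha_j$. Finally $|\widehat f(n_k)|=1/(2\ip{n_k}\theta)$.
\end{proof}

\paragraph{\textit{Proof of Lemma \ref{maxima}.}} A sequence as in Lemma \ref{test} is a Sidon set with an absolute constant. By Rudin's inequality \cite[Section 5.7]{Rud} and duality, $\sum_k|\widehat g(n_k)|^2\le C\|g\|_p^2$ for all $g\in L_p$. Taking $g=Tf$ we find a constant $C_0$ such that
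\begin{equation}\label{chain}
\sum_k\mu_{n_k}^2\le C_0\quad\text{under the assumptions of Lemma \ref{test}.}
\end{equation}
In particular $\mu_n^2\le C_0$ for every $n$.

Choose $n_k\in R_k$ with $\mu_{n_k}=m_k$. Restrict $k$ to one residue class modulo $4$, so that consecutive lengths have ratio at least $8$. For a unit vector $\theta$ let
\[
K(\theta)=\Bigl\{k:\ \bigl|n_k/|n_k|-\theta\bigr|\le m_k^2/(4C_0)\Bigr\}.
\]
We claim that $\sum_{k\in K(\theta)}m_k^2\le C_0$. Otherwise the sum over some finite subset of $K(\theta)$ lies in $(C_0,2C_0]$. On that subset the distances to $\theta$ add up to at most $1/2$, which contradicts \eqref{chain}.

The set of $\theta$ with $k\in K(\theta)$ is a spherical cap of measure at least $c\,m_k^{2(d-1)}$. Integrating the claim over the sphere gives $\sum m_k^{2d}\le C$ in each residue class.

\section{From gradients to martingales}
Fix unit vectors $\omega_1,\omega_2,\ldots\in\R^d$ and positive integers $D_1,D_2,\dots$; the sequences may be finite.

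\begin{df}
Let $\M_m$ be the subspace of $L_1(\T^m;\C^d)$ formed by the functions $\sum_{j\le m}g_j\omega_j$, where the scalar function $g_j$ depends only on $t_1,\dots,t_j$ and has mean zero in $t_j$.
\end{df}

Put $\Lambda_m=\{\nu\in\Z^m:|\nu_j|\le D_j\}$ and regard $\Lambda_m$ as a subset of $\Lambda_{m+1}$. Let $F$ be the Fej\'er operator on $\T^m$ with the symbol
\[
\kappa(\nu)=\prod_j\Bigl(1-\frac{|\nu_j|}{D_j+1}\Bigr)_+ .
\]
For $\nu\ne0$ put $\omega(\nu)=\operatorname{sgn}(\nu_j)\,\omega_j$, where $\nu_j$ is the last non-zero coordinate of $\nu$. Given $\xi_j\in\Z^d$, write $\xi(\nu)=\sum\nu_j\xi_j$ and $\Xi(x)=(\ip{\xi_j}x)_{j\le m}\in\T^m$.

\begin{lem}\label{transfer}
There are $\xi_1,\xi_2,\ldots\in\Z^d$ such that, for every $m$, the map $\nu\mapsto\xi(\nu)$ is injective on $\Lambda_m$ and the following hold.
\begin{enumerate}
\item[(i)] $\frac12\|G\|_1\le\|G\circ\Xi\|_1\le2\|G\|_1$ for every $\C^d$-valued polynomial $G$ with spectrum in $\Lambda_m$.
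\item[(ii)] For $f\in W^1_1(\T^d)$ the function
\[
Qf(t)=\sum_{\nu\in\Lambda_m\setminus\{0\}}i\kappa(\nu)\,|\xi(\nu)|\,\widehat f(\xi(\nu))\,\omega(\nu)\,e^{i\ip\nu t}
\]
belongs to $\M_m$, is real if $f$ is real, and satisfies $\|Qf\|_1\le3\|\nabla f\|_1$.
\item[(iii)] There is an operator $V:\M_m\to W^1_1(\T^d)$ with $\|V\|\le C$ and $QV=F^2$.
\end{enumerate}
\end{lem}

\begin{proof}
Having chosen $\xi_1,\dots,\xi_{m-1}$, let $\xi_m$ be a lattice point nearest to $R\omega_m$, with $R$ large. Then injectivity persists, and the new terms of the sum
\begin{equation}\label{dir}
\sum_{\nu\in\Lambda_m\setminus\{0\}}\left|\frac{\xi(\nu)}{|\xi(\nu)|}-\omega(\nu)\right|
\end{equation}
add up to at most $2^{-m}$. So this sum never exceeds $1$.

For continuous $H$ on $\T^d\times\T$ we have $\int H(x,\ip\xi x)\,dx\to\iint H(x,t)\,dx\,dt$ as $|\xi|\to\infty$, as one checks on characters. The convergence is uniform on compact families of $H$. The polynomials in (i) form a finite-dimensional space. Hence, for large $R$, the norm $\|G\circ\Xi\|_1$ is within a factor $2^{2^{-m}}$ of
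\[
\iint|G(\ip{\xi_1}x,\dots,\ip{\xi_{m-1}}x,t)|\,dx\,dt
\]
for all such $G$. Induction gives (i).

The polynomial $P=\sum\kappa(\nu)e^{i\ip{\xi(\nu)}x}$ is non-negative and has integral $1$. We have $P*\nabla f=G\circ\Xi$, where $\widehat G(\nu)=i\kappa(\nu)\xi(\nu)\widehat f(\xi(\nu))$. So $\|G\|_1\le2\|\nabla f\|_1$ by (i). Since $|n||\widehat f(n)|\le\|\nabla f\|_1$, the bound on \eqref{dir} gives $\|Qf-G\|_1\le\|\nabla f\|_1$. The other assertions in (ii) are read off from the formula.

For $M\in\M_m$ write $\widehat M(\nu)=c_\nu\omega(\nu)$ and put
\[
VM(x)=\sum_{\nu\in\Lambda_m\setminus\{0\}}\frac{\kappa(\nu)c_\nu}{i|\xi(\nu)|}e^{i\ip{\xi(\nu)}x}.
\]
Then $QVM=F^2M$. By the bound on \eqref{dir}, $\|\nabla VM-(FM)\circ\Xi\|_1\le\|M\|_1$. Now (i) and the Poincar\'e inequality give $\|V\|\le C$.
\end{proof}

\section{Optimality of the exponent}
In this section we prove Theorem \ref{mult}(b). We may assume that $\|s\|_r=1$ and that all $s_i$ are positive. For $z,w\in\R^d$ let $|z\wedge w|=(|z|^2|w|^2-\ip zw^2)^{1/2}$. For non-zero vectors let $\rho(z,w)=|z\wedge w|/(|z||w|)$; this is a metric on the set of lines. From $1-\cos\ge\frac12\sin^2$ we get
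\begin{equation}\label{breg}
|w|-\frac{\ip wz}{|z|}\ge\frac{|w\wedge z|^2}{2|w||z|^2}.
\end{equation}

\paragraph{\textit{Construction of the multiplier.}} For $j\ge0$ let $\Theta_j$ be a maximal set of unit vectors with mutual $\rho$-distances at least $5\cdot2^{-j}$. Then $\#\Theta_j\ge c2^{j(d-1)}$. Let $N_j$ be the least positive integer with
\begin{equation}\label{count}
N_j\cdot\#\Theta_j\cdot2^{jq/2}\ge\#\{i:2^{-j-1}<s_i^2\le2^{-j}\}.
\end{equation}
Since $r/2=d+q/2$ and $\|s\|_r=1$,
\begin{equation}\label{sweeps}
\sum_jN_j2^{-j}\le C .
\end{equation}
Form a sequence $\theta_1,\theta_2,\dots$ by running $N_0$ times through $\Theta_0$, then $N_1$ times through $\Theta_1$, and so on. We call each run a \emph{sweep}. Let $I_j$ be the interval of indices occupied by the sweeps through $\Theta_j$, and put $\alpha_k=2^{-j}$ for $k\in I_j$.

Let $J=\lceil q/2\rceil$ and $L_k=\lceil\alpha_k^{-q/(2J)}\rceil$, so that
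\begin{equation}\label{L}
L_k\le2/\alpha_k,\qquad\alpha_k^{-q/2}\le L_k^J\le C\alpha_k^{-q/2}.
\end{equation}
Choose unit vectors $\eta_{k,1},\dots,\eta_{k,J}$ which, together with $\theta_k$, have mutual $\rho$-distances at least $\gamma=\sin\frac\pi{J+1}$. This is possible because $d\ge2$. Apply Lemma \ref{transfer} to the directions
\[
\eta_{1,1},\dots,\eta_{1,J},\theta_1,\ \eta_{2,1},\dots,\eta_{2,J},\theta_2,\ \dots
\]
Denote the variable attached to $\eta_{k,i}$ by $y_{k,i}$ and give it the degree $L_k$. Denote the variable attached to $\theta_k$ by $x_k$ and give it the degree $1$. Write $y_k=(y_{k,1},\dots,y_{k,J})$.

Let $\Sigma_k$ be the set of $\nu$ whose $x_k$-coordinate is $1$, whose $y_k$-coordinates are at most $L_k$ in modulus, and whose other coordinates vanish. Define $T$ by
\[
\lambda_{\xi(\nu)}=\sqrt{\alpha_k}\,\kappa(\nu)^2|\xi(\nu)|\qquad(\nu\in\Sigma_k,\ k\ge1),
\]
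with $\lambda_n=0$ for all other $n$. At least $L_k^J$ points of $\Sigma_k$ have $\kappa(\nu)\ge2^{-J-1}$. By \eqref{count} and \eqref{L} there are distinct $n_i$ with $\lambda_{n_i}\ge c\,s_i|n_i|$. So a constant multiple of $T$ has the required properties, once we show that $\|Tf\|_p\le C$ for every real trigonometric polynomial $f$ with $\|\nabla f\|_1\le1/3$.

\paragraph{\textit{The martingale.}} Fix such an $f$. Let $K$ be the last index of some $I_j$, so large that $\widehat f$ vanishes on $\xi(\Sigma_k)$ for $k>K$. Take $m=K(J+1)$ and $M=Qf$, and let $\E$ denote integration over $\T^m$. Then $M$ is real and $\E|M|\le1$.

Let $M_k$ be the conditional expectation of $M$ given the variables up to $x_k$, with $M_0=0$. Let $M_k'$ be the one given the variables up to $y_{k,J}$. Then $M_k=M_k'+a_k\theta_k$. The function $a_k$ changes sign under the shift $x_k\mapsto x_k+\pi$, because its only frequencies in $x_k$ are $\pm1$. Put
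\[
h_k=\tfrac12\bigl(|M_k'+a_k\theta_k|+|M_k'-a_k\theta_k|\bigr),\qquad\Delta_k=\E|M_k|-\E|M_{k-1}|.
\]
Note that $h_k\ge\max(|a_k|,|M_k'|)$, $\E h_k=\E|M_k|$, $\Delta_k\ge0$ and $\sum\Delta_k\le1$.

The next two lemmas are proved in Sections \ref{s:split} and \ref{s:sweep}.

\begin{lem}\label{split}
For each $k\le K$ there is a partition of $\T^m$ into sets $G_k,G_k',G_k''$, invariant under $x_k\mapsto x_k+\pi$, such that
\begin{enumerate}
\item[(i)] $h_k\le C|M_{k-1}|$ on $G_k$;
\item[(ii)] $0<h_k\le CL_k|M_{k-1}|$ and $a_k^2/h_k\le C(h_k-|M_k'|)$ on $G_k'$;
\item[(iii)] $\E h_k\ind_{G_k''}\le C\Delta_k$.
\end{enumerate}
\end{lem}

\begin{lem}\label{sweep}
We have $\sum_{k\le K}\alpha_k\bigl\|\E[\,|a_k|\ind_{G_k}\mid y_k]\bigr\|_2^2\le C$.
\end{lem}

\paragraph{\textit{Proof of Theorem \ref{mult}(b).}} Put $P_kg=\sum_{\nu\in\Sigma_k}\kappa(\nu)\widehat g(\nu)e^{i\ip\nu t}$. By the formula for $Q$,
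\[
i\,Tf=\sum_{k\le K}\sqrt{\alpha_k}\,(P_ka_k)\circ\Xi .
\]
The function $P_kg$ equals $\frac12e^{ix_k}$ times a Fej\'er mean of $\E[ge^{-ix_k}\mid y_k]$. Therefore
\[
\|P_kg\|_2\le\bigl\|\E[\,|g|\mid y_k]\bigr\|_2,\qquad\|P_kg\|_1\le\|g\|_1,\qquad\|P_kg\|_2\le(\#\Sigma_k)^{1/2}\|g\|_1 .
\]
Split $a_k$ according to Lemma \ref{split}. The sets $\xi(\Sigma_k)$ are disjoint, so by Parseval's identity and Lemma \ref{sweep} the sets $G_k$ contribute a function of $L_2$ norm at most $C$.

Since $M_{k-1}$ is independent of $y_k$, the Cauchy--Schwarz inequality and (ii) give
\[
\E[\,|a_k|\ind_{G_k'}\mid y_k]^2\le\E[h_k\ind_{G_k'}\mid y_k]\;\E[a_k^2h_k^{-1}\ind_{G_k'}\mid y_k]\le CL_k\,\E[h_k-|M_k'|\mid y_k].
\]
The mean of the right-hand side is at most $CL_k\Delta_k$. As $\alpha_kL_k\le2$, the sets $G_k'$ also contribute a function of $L_2$ norm at most $C$.

Finally, H\"older's inequality, Lemma \ref{transfer}(i) and \eqref{L} give
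\[
\|(P_kg)\circ\Xi\|_p\le\bigl(2\|P_kg\|_1\bigr)^{1-2/q}\|P_kg\|_2^{2/q}\le C(\#\Sigma_k)^{1/q}\|g\|_1\le C\alpha_k^{-1/2}\|g\|_1 .
\]
By (iii) the sets $G_k''$ contribute a function of $L_p$ norm at most $C\sum\Delta_k\le C$. Since $p\le2$, we conclude that $\|Tf\|_p\le C$.

\section{Proof of Lemma \ref{split}}\label{s:split}
We drop the index $k$ from $a,h,L,\Delta,\theta,\eta_i$ and the three sets. Let $z_0=M_{k-1}$ and let $z_i$ be the conditional expectation of $M$ given the variables up to $y_{k,i}$. Thus $z_J=M_k'$, the difference $z_i-z_{i-1}$ is parallel to $\eta_i$, and $|z_0|,\dots,|z_J|,h$ is a submartingale. Let $\E_i$ denote averaging in $y_{k,i}$, and let $\epsilon=\gamma/(4J)$. Define $G''$ as the union of the events
\[
H_i=\{z_{i-1}\ne0,\ z_i\ne0,\ \rho(z_i,z_{i-1})>\epsilon\},\qquad H_i'=\{\E_i|z_i|>2|z_{i-1}|\}\qquad(1\le i\le J)
\]
and $H=\{h>2|z_J|\}$.

The function $|z_i|-\ip{z_i}{z_{i-1}/|z_{i-1}|}$, read as $|z_i|$ where $z_{i-1}=0$, is non-negative and has mean at most $\Delta$. By \eqref{breg} it is at least $\epsilon^2|z_i|/2$ on $H_i$. On $H_i'$ we have $\E_i|z_i|\le2(\E_i|z_i|-|z_{i-1}|)$. Hence $\E|z_i|\ind_{H_i\cup H_i'}\le C\Delta$. By the submartingale property, replacing $|z_i|$ with $h$ adds at most $\Delta$. Also $h\le2(h-|z_J|)$ on $H$. This proves (iii).

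Now consider a point outside $G''$. As $z_i$ is a polynomial of degree at most $L$ in $y_{k,i}$,
\begin{equation}\label{crude}
|z_i|\le(2L+1)\E_i|z_i|\le(4L+2)|z_{i-1}|,\qquad h\le2|z_J| .
\end{equation}
If some $z_i$ vanishes, then $h=0$ and we put the point in $G$. Otherwise $\rho(z_i,z_J)\le\gamma/4$ for all $i$. Since $|z_i\wedge\eta_i|=|z_{i-1}\wedge\eta_i|$, it follows that
\begin{equation}\label{fine}
|z_i|\le(4/\gamma)|z_{i-1}|\qquad\text{whenever }\rho(z_J,\eta_i)\ge\gamma/2 .
\end{equation}
At most one of $\eta_1,\dots,\eta_J,\theta$ lies at distance less than $\gamma/2$ from $z_J$.

If $\rho(z_J,\theta)<\gamma/2$, put the point in $G$. Then \eqref{fine} applies to every $i$, and (i) follows.

Put the remaining points in $G'$. There \eqref{fine} applies to all $i$ but at most one, for which we use \eqref{crude}. So $h\le CL|z_0|$. Write $h_\pm=|z_J\pm a\theta|$. Then $h_++h_-=2h$, $h_+^2+h_-^2=2(|z_J|^2+a^2)$ and $h_+-h_-=2a\ip{z_J}\theta/h$. Therefore
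\[
h^2-|z_J|^2=a^2\Bigl(1-\frac{\ip{z_J}\theta^2}{h^2}\Bigr)\ge a^2\rho(z_J,\theta)^2\ge\frac{\gamma^2a^2}4 .
\]
The left-hand side is at most $2h(h-|z_J|)$, which proves (ii). All the conditions used are unchanged when $a$ is replaced by $-a$, so the partition is invariant under the shift.

\section{Proof of Lemma \ref{sweep}}\label{s:sweep}
Let $(\widetilde M_k)$ be an independent copy of $(M_k)$. For $0\le\beta\le1$ put
\[
U_\beta(z,z')=\bigl(|z\wedge z'|^2+\beta^2\ip z{z'}^2\bigr)^{1/2},\qquad u_\beta(k)=\E U_\beta(M_k,\widetilde M_k),
\]
and $\delta_\beta(k)=u_\beta(k)-u_\beta(k-1)$. The function $U_\beta$ is a seminorm in each variable, so $\delta_\beta(k)\ge0$. Moreover
\begin{equation}\label{u}
0\le u_0\le1,\qquad u_0\le u_\beta\le u_0+\beta .
\end{equation}
For $\beta>0$ and $z'\ne0$ we have $U_\beta(z,z')=|z'||Sz|$, where $S$ is multiplication by $\beta$ on $\R z'$ and the identity on the orthogonal complement. We shall use that
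\begin{equation}\label{S}
|Sw\wedge Sz|\ge\beta|w\wedge z|,\qquad|Sw|\le(\beta+\rho(w,z'))|w| .
\end{equation}
Fix $j$ with $I_j\subset[1,K]$ and write $\alpha=2^{-j}$. For $k\in I_j$ we split $G_k$ according to the distance from $M_{k-1}$ to $\theta_k$. Where $M_{k-1}=0$ we have $a_k\ind_{G_k}=0$.

\paragraph{\textit{Distances larger than $\alpha$.}} Let $\beta\in[\alpha,1/2]$ be dyadic and put
\[
\Gamma=\{z\ne0:\beta<\rho(z,\theta_k)\le2\beta\},\qquad X_{k,\beta}=\bigl\|\E[\,|a_k|\ind_{G_k}\ind_\Gamma(M_{k-1})\mid y_k]\bigr\|_2 .
\]
We claim that
\begin{equation}\label{far}
X_{k,\beta}^2\le C\beta^{-1}\delta_\beta(k).
\end{equation}
Write $z=M_{k-1}$ and $z'=\widetilde M_{k-1}$. Let $\ell$ be the gradient of $U_\beta(\cdot,z')$ at $z$, with $\ell=0$ if $z=0$ or $z'=0$. The function $R(w)=U_\beta(w,z')-\ip\ell w$ is non-negative and $R(z)=0$. By the martingale property and convexity in the second variable,
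\[
\E R(M_k)=\E U_\beta(M_k,\widetilde M_{k-1})-u_\beta(k-1)\le\delta_\beta(k).
\]
If $z,z'\in\Gamma$, then $\rho(z,z')\le4\beta$. Let $e(w)=|w\wedge z|/|z|$ be the distance from $w$ to the line $\R z$. By \eqref{S}, $|Sz|\le5\beta|z|$ and $|Sw|\le5\beta|w|+e(w)$. So \eqref{breg}, applied to $Sw$ and $Sz$, yields for $w\ne0$
\[
R(w)\ge\frac{|z'|\,e(w)^2}{50\,(5\beta|w|+e(w))}.
\]
Take $w_\pm=M_k'\pm a_k\theta_k$. Since $e(w_+)+e(w_-)\ge e(2a_k\theta_k)\ge2\beta|a_k|$, one of the two points has $e(w_\pm)\ge\beta|a_k|$. On $G_k$ both $|w_\pm|$ and $|a_k|$ are at most $C|z|$. The lower bound for $R$ increases with $e(w)$, so
\[
R(w_+)+R(w_-)\ge c\beta|z'|a_k^2/|z|\qquad\text{on }G_k\cap\{z,z'\in\Gamma\}.
\]
The shift of $x_k$ by $\pi$ interchanges $w_+=M_k$ and $w_-$. By independence of $z'$,
\[
\delta_\beta(k)\ge c\beta\;\E\bigl[|z|\ind_\Gamma(z)\bigr]\;\E\bigl[a_k^2|z|^{-1}\ind_{G_k}\ind_\Gamma(z)\bigr].
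\]
Since $z$ is independent of $y_k$, the conditional Cauchy--Schwarz inequality bounds $X_{k,\beta}^2$ by the product of the last two expectations. This proves \eqref{far}.

\paragraph{\textit{Distances at most $\alpha$.}} Fix a smooth $\chi:[0,\infty)\to[0,1]$ equal to $1$ on $[0,1]$ and to $0$ on $[4,\infty)$. Put
\[
\varphi_k(z)=|z|\,\chi\bigl(\rho(z,\theta_k)^2/\alpha^2\bigr),\qquad\varphi_k(0)=0 .
\]
On $G_k\cap\{\rho(M_{k-1},\theta_k)\le\alpha\}$ we have $|a_k|\le C\varphi_k(M_{k-1})$. The conditional expectation of this part, given $y_k$, is thus at most $C\E\varphi_k(M_{k-1})$. We claim that, for each sweep $k_0<k\le k_1$,
\begin{equation}\label{near}
\sum_{k_0<k\le k_1}\bigl(\E\varphi_k(M_{k-1})\bigr)^2\le1+C\alpha^{-1}\sum_{k_0<k\le k_1}\delta_\alpha(k).
\end{equation}
The Hessian of $\varphi_k$ is $O(\alpha^{-2})$ on the unit sphere, and by homogeneity it annihilates the radial direction. Hence
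\[
|D^2\varphi_k(z)[v,v]|\le C\alpha^{-2}|v\wedge z|^2|z|^{-3}.
\]
If $z,z'\neq0$ lie in the support of $\varphi_k$, then $\rho(z,z')\le4\alpha$, and \eqref{S} with $\beta=\alpha$ gives
\[
D_z^2U_\alpha(z,z')[v,v]=|z'|\frac{|Sv\wedge Sz|^2}{|Sz|^3}\ge\frac{|z'|\,|v\wedge z|^2}{125\,\alpha|z|^3}.
\]
Within one sweep the supports of the $\varphi_k$ meet only at the origin. So, for a suitable $C$ and each $k\in[k_0,k_1]$, the symmetric function
\[
C\alpha^{-1}U_\alpha(z,z')-\sum_{k<l\le k_1}\varphi_l(z)\varphi_l(z')
\]
has a non-negative Hessian in $z$ away from the origin. It is continuous and $d\ge2$, so it is convex in each variable. Its expectation at $(M_i,\widetilde M_i)$ therefore increases with $i$. With $\Psi_k(i)=\sum_{k<l\le k_1}(\E\varphi_l(M_i))^2$ this gives $\Psi_k(k)-\Psi_k(k-1)\le C\alpha^{-1}\delta_\alpha(k)$. Consequently
\[
\bigl(\E\varphi_k(M_{k-1})\bigr)^2=\Psi_{k-1}(k-1)-\Psi_k(k-1)\le\Psi_{k-1}(k-1)-\Psi_k(k)+C\alpha^{-1}\delta_\alpha(k).
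\]
Sum over the sweep. By disjointness of the supports, $\Psi_{k_0}(k_0)\le(\E|M_{k_0}|)^2\le1$, and \eqref{near} follows.

\paragraph{\textit{Summation.}} Let $X_k=\|\E[\,|a_k|\ind_{G_k}\mid y_k]\|_2$. The triangle and Cauchy--Schwarz inequalities give
\[
X_k^2\le C\bigl(\E\varphi_k(M_{k-1})\bigr)^2+C\sum_\beta(\beta/\alpha)^{1/2}X_{k,\beta}^2 ,
\]
where $\beta$ runs over the dyadic numbers in $[\alpha,1/2]$. Put $b_j=\sum_{k\in I_j}\delta_0(k)$. Since $I_j$ is an interval, \eqref{u} gives $\sum_{k\in I_j}\delta_\beta(k)\le b_j+\beta$ for $0\le\beta\le1$, and also $\sum_jb_j\le1$. By \eqref{far} and \eqref{near},
\[
\alpha\sum_{k\in I_j}X_k^2\le C\Bigl(\alpha N_j+b_j+\alpha+\sum_\beta(\alpha/\beta)^{1/2}(b_j+\beta)\Bigr)\le C\bigl(2^{-j}N_j+b_j+2^{-j/2}\bigr).
\]
In view of \eqref{sweeps}, the sum over $j$ is at most $C$.

\section{Proof of Theorem \ref{plane}}
Averaging over $d-2$ variables projects $W^1_1(\T^d)$ onto a copy of $W^1_1(\T^2)$, so we take $d=2$.

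\paragraph{\textit{Factorization through martingales.}} Let $\beta=N^{-1/2}$ and consider $\M_{3N}$ with the directions
\[
\omega_{3k-2}=(0,1),\qquad\omega_{3k-1}=\frac{(1,\beta)}{\sqrt{1+\beta^2}},\qquad\omega_{3k}=(1,0)\qquad(1\le k\le N).
\]
For $M=(X,Y)\in\M_{3N}$ let $X_j,Y_j$ be the conditional expectations given $t_1,\dots,t_j$, and put $d_k=X_{3k-1}-X_{3k-2}$. Membership in $\M_{3N}$ means that $M$ has mean zero and
\begin{equation}\label{rules}
X_{3k-2}=X_{3k-3},\qquad Y_{3k-1}-Y_{3k-2}=\beta d_k,\qquad Y_{3k}=Y_{3k-1}.
\end{equation}
Let $v_k$ be a function of $t_{3k-2}$ uniformly distributed on $\{-1,1\}^N$. Let $\varepsilon_k$ and $\varepsilon_k'$ be symmetric signs depending on $t_{3k-1}$ and $t_{3k}$ respectively. Put
\[
w_k=\prod_{j\le k}(1+\varepsilon_j'),\qquad E_k=\{w_k\ne0\},
\]
with $w_0=1$. For $a\in\ell_2^N$ and $M\in\M_{3N}$ define
\[
A_0a=\Bigl(\beta w_N\sum_k\varepsilon_k\ip a{v_k},\ \beta^2\sum_kw_{k-1}\varepsilon_k\ip a{v_k}\Bigr),\qquad B_0M=\beta\sum_k\E\bigl[\ind_{E_{k-1}}d_k\varepsilon_kv_k\bigr].
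\]
The function $A_0a$ satisfies \eqref{rules} with $d_k=\beta w_{k-1}\varepsilon_k\ip a{v_k}$. Hence it lies in $\M_{3N}$, and $B_0A_0a=\beta^2Na=a$. Its first coordinate has $L_1$ norm at most $\beta\sqrt N|a|$, by independence and orthogonality. Its second has $L_1$ norm at most $\beta^2N|a|$, by the triangle inequality. So $\|A_0\|\le2$.

To estimate $B_0$, fix a unit vector $u\in\ell_2^N$. Put $\tau=2\sqrt{\log N}$ and $H_k=\{|\ip u{v_k}|>\tau\}$. Hoeffding's inequality for the real and imaginary parts shows that $H_k$ has probability at most $4/N$. Since $\beta|\ip u{v_k}|\le1$,
\[
|\ip{B_0M}u|\le\tau\beta\sum_k\E|d_k|\ind_{E_{k-1}}+\sum_k\E|d_k|\ind_{H_k}.
\]

The first sum is controlled by $Y$. By \eqref{rules}, $Y_{3k}$ does not depend on $t_{3k}$, and therefore
\[
\E|Y|\ind_{E_{k-1}\setminus E_k}\ge\E|Y_{3k}|\ind_{E_{k-1}\setminus E_k}=\frac12\E|Y_{3k-1}|\ind_{E_{k-1}}\ge\frac\beta4\E|d_k|\ind_{E_{k-1}}.
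\]
The sets $E_{k-1}\setminus E_k$ are disjoint, so the first term is at most $4\tau\|Y\|_1$.

The second sum is controlled by $X$. The event $H_k$ is determined by $t_{3k-2}$, while $X_{3k-2}=X_{3k-3}$ does not depend on this variable. Using $|d_k|\le2|X_{3k-2}|+(|X_{3k-1}|-|X_{3k-2}|)$ and the submartingale property of $|X_j|$, we get
\[
\E|d_k|\ind_{H_k}\le\frac8N\|X\|_1+\E|X_{3k-1}|-\E|X_{3k-2}|.
\]
These bounds add up to at most $9\|X\|_1$. Thus $\|B_0\|\le C\sqrt{\log N}$.

\paragraph{\textit{Factorization through $W^1_1$.}} Apply Lemma \ref{transfer} with all degrees equal to $D$. As $D\to\infty$, the operator $(B_0Q)(VA_0)=B_0F^2A_0$ tends to the identity of $\ell_2^N$. For large $D$ it has an inverse of norm at most $2$. Composing with this inverse we obtain $A$ and $B$ with
\begin{equation}\label{AB}
BA=\mathrm{Id},\qquad\|A\|\le C,\qquad|Bf|\le C\sqrt{\log N}\,\|\nabla f\|_1 .
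\end{equation}
This is the first assertion.

\paragraph{\textit{Operators of infinite rank.}} We place copies of $W^1_1(\T^2)$ in disjoint discs, as in \cite[Lemma 2.1]{Pham}. Take $\chi\in C_c^\infty(\R^2)$ whose translates by $2\pi\Z^2$ sum to $1$. Take a disc $\Omega$ and $\chi_1\in C_c^\infty(\Omega)$ equal to $1$ on the support of $\chi$. Choose disjoint discs $p_j+\delta_j\Omega$ in $\T^2$, with $\delta_j\le1$. Put
\[
\mathcal E_jf(p_j+\delta_jx)=\delta_j^{-1}\chi_1(x)f(x)\qquad(x\in\Omega),
\]
and extend by zero. Let $\mathcal R_jg$ be the periodization of $\chi\cdot(g_j-\bar g_j)$, where $g_j(x)=\delta_jg(p_j+\delta_jx)$ and $\bar g_j$ is the mean of $g_j$ on $\Omega$. Then $\|\mathcal E_j\|\le C$, the function $\mathcal R_j\mathcal E_jf-f$ is constant, and $\mathcal R_i\mathcal E_j=0$ for $i\ne j$. The Poincar\'e inequality on $\Omega$ gives $\sum_j\|\nabla\mathcal R_jg\|_1\le C\|\nabla g\|_1$.

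It suffices to factorize the diagonal operator $T$ on $\ell_2$ with non-increasing entries $s_i$. Split the indices into the block $\{1,\dots,4\}$, for $j=1$, and the blocks $(2^{2^{j-1}},2^{2^j}]$, for $j\ge2$. Let $T_j$ be the part of $T$ on the $j$-th block, and let $A_j,B_j$ be the operators \eqref{AB} for the size of that block. The sum of $1/i$ over the $j$-th block is at least $c2^j$. So the hypothesis and monotonicity give $\sum_j2^j\|T_j\|^2<\infty$. For $a=(a_j)\in\ell_2$, decomposed into blocks, put
\[
Aa=\sum_j2^{j/2}\mathcal E_jA_jT_ja_j,\qquad Bg=\bigl(2^{-j/2}B_j\mathcal R_jg\bigr)_j .
\]
The operator $A$ is bounded by the Cauchy--Schwarz inequality, and $|Bg|\le C\sum_j\|\nabla\mathcal R_jg\|_1\le C\|\nabla g\|_1$. Each $B_j$ vanishes on constants, so $B\circ A=T$.

\end{document}
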